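\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^{d}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{({\bf H})}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\title{Exit time and survival probability for isotropic L\'evy processes without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

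\begin{abstract}
We give a short proof of the sharp bounds of Bogdan, Grzywny and Ryznar for the expected exit time and the survival probability in smooth open sets. It applies to all isotropic L\'evy processes, with constants depending only on the dimension.
\end{abstract}

\section{Introduction}\label{sec:i}

The expected exit time $\E^x\tau_D$ of a Markov process from an open set $D\subset\Rd$ solves the Poisson equation with constant right-hand side, and its decay at $\partial D$ is the model for the decay of other solutions to the Dirichlet problem. Even for the ball $B_r=B(0,r)$, formulas for $\E^x\tau_D$ are rare. The main example is that of stable processes \cite{Getoor,Ryznar}. For a general isotropic L\'evy process $X$ with Gaussian coefficient $\sigma$ and L\'evy measure $\nu$ one looks instead for estimates in terms of the function
\begin{equation}\label{eq:h}
h(r)=\frac{\sigma^2d}{r^2}+\int_{\Rd}\left(\frac{|z|^2}{r^2}\wedge1\right)\nu(dz),\qquad r>0.
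\end{equation}
At the center of the ball, W.~Pruitt \cite{Pruitt} found that $\E^0\tau_{B_r}\approx 1/h(r)$.

Estimates valid up to the boundary were obtained by K.~Bogdan, T.~Grzywny and M.~Ryznar \cite{BGR}. They use the renewal function $V$ of the ladder-height process of one coordinate of $X$, which satisfies $V^2\approx 1/h$. They assume that $X$ is unimodal, that its characteristic exponent is unbounded, and that the following condition $\A$ holds: for each $r>0$ there is $H_r\ge1$ such that $V(z)-V(y)\le H_rV'(x)(z-y)$ for $0<x\le y\le z\le 5x\le 5r$. With $\delta_D(x)=\dist(x,D^c)$, their main results \cite[Theorems 4.1 and 4.6]{BGR} read
\begin{equation}\label{eq:BGR1}
\frac{c}{H_r}V(\delta_{B_r}(x))V(r)\le\E^x\tau_{B_r}\le 2V(\delta_{B_r}(x))V(r),
\end{equation}
and, for bounded $D$ which is $C^{1,1}$ at scale $r$,
\begin{equation}\label{eq:BGR2}
\frac{c}{H_r}V(\delta_D(x))V(r)\le\E^x\tau_D\le
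C\frac{H_r}{\mathcal J(r)^2}\,\frac{V^2(\diam D)}{V^2(r)}\,V(\delta_D(x))V(r).
\end{equation}
Here $c$ and $C$ depend only on $d$, and $\mathcal J(r)=\inf_{0<\rho\le r}\nu(B_\rho^c)V^2(\rho)$. They also conjectured that the lower bound for the ball holds for isotropic processes with a constant depending on the dimension alone.

We prove \eqref{eq:BGR1} and \eqref{eq:BGR2} by an elementary argument. It needs neither unimodality nor $\A$, and it removes the factors $H_r$ and $\mathcal J(r)$. In particular, for every isotropic L\'evy process,
\begin{equation}\label{eq:main}
\E^x\tau_{B_r}\approx\frac1{\sqrt{h(r)h(r-|x|)}},\qquad r>0,\quad x\in B_r,
\end{equation}
with comparability constant depending only on $d$. This confirms the conjecture.

The proof in \cite{BGR} develops an idea of P.~Kim, R.~Song and Z.~Vondra\v{c}ek \cite{KSV}. The function $V(\delta_D)$ serves as a barrier, and the error caused by the curvature of $\partial D$ is bounded by singular integrals of $V'$. The later treatments known to us also keep some regularity or scaling assumptions. Weak scaling is assumed in \cite{GKK,KKLL}. S.~Cho, J.~Kang and P.~Kim \cite{CKK} cover low intensity of small jumps by using the boundary Harnack principle and gradient estimates. F.~Grube and X.~Ros-Oton \cite{GRO} treat general elliptic operators of order $2s$, without isotropy, by an iteration over dyadic scales.

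Our argument does not compare the ball with a half-space. We record the position of $X$ each time it has moved by a given distance, and we stop at an independent exponential time. This gives a killed random walk $S_0,\ldots,S_N$. Let $p$ be the probability that the walk, started on a sphere, stays in the closed ball. We cut the path at $S_j$ and reverse its first part, which produces two such walks. Summing over $j$, we get
\begin{equation}\label{eq:idea}
p^2=\p(N=0)\;\E\,\frac{\area\big(\partial\bigcap_{n\le N}\overline{B}(S_n,r)\big)}{\area(\partial B_r)}
\end{equation}
if the points $S_n$ are distinct. When the path stays in $B_{r/2}$, the intersection is a convex set containing $B_{r/2}$, so the ratio of areas is at least $2^{1-d}$. This gives the lower bound in \eqref{eq:main} and explains the square root. For the complement of the ball, the intersection is replaced by the union, and this gives the upper bounds.

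The ingredients have well-known origins. For the half-line, \eqref{eq:idea} is the theorem of E.~Sparre Andersen \cite{SA}, and cutting and reversing the path at its extremum is a classical way to prove it, see \cite[Chapter XII]{Feller}. The closest multidimensional arguments we know are those of V.~Vysotsky and D.~Zaporozhets \cite{VZ}, who compute the expected number of faces and the surface area of the convex hull of a walk. Geometrically killed two-sided walks are a standard device in \cite{Lawler}. A walk outside a ball in $\R^3$ is related to Sparre Andersen's theorem in \cite{MCZ}. Our walk is a variant of the walk on spheres \cite{Muller}, and our bound for the area of a union of balls is a case of M.~Kneser's property of parallel sets \cite{Kneser,RW}. The square in \eqref{eq:idea} was suggested by Hadamard's variational formula, cf.\ \cite{DFW}. We have not found \eqref{eq:idea}, or its use for exit times, in the literature.

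The paper is organized as follows. Section~\ref{sec:prel} fixes the notation and includes a proof of Pruitt's estimate. Section~\ref{sec:walk} contains the whole of the new argument. In Section~\ref{sec:exit} we deduce \eqref{eq:main} and its analogue for $C^{1,1}$ sets, and then \eqref{eq:BGR1} and \eqref{eq:BGR2}. In Section~\ref{sec:surv} we estimate the survival probability, and in Section~\ref{sec:disc} we comment on the assumptions. The estimates in terms of $h$ use only basic properties of L\'evy processes. To restate them in terms of $V$ we quote one result on the real line, \eqref{eq:GR} below.

\section{Preliminaries}\label{sec:prel}

We write $f\approx g$ if $C^{-1}f\le g\le Cf$ with $C$ depending only on the dimension $d\ge1$. Numbered constants $C_1,C_2,\ldots$ are positive, keep their values, and depend only on $d$. We let $B(x,r)$ and $\overline B(x,r)$ be the open and the closed ball, $B_r=B(0,r)$, $\overline B_r=\overline B(0,r)$ and $\overline B_r^c=\Rd\setminus\overline B_r$. By $\area$ we mean the $(d-1)$-dimensional Hausdorff measure, which is the counting measure if $d=1$.

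As in \cite{BGR}, a nonempty open set $D\neq\Rd$ is \emph{$C^{1,1}$ at scale} $r>0$ if each $Q\in\partial D$ is the point of tangency of two balls $B(x',r)\subset D$ and $B(x'',r)\subset D^c$. Suppose that $x\in D$, $\delta=\delta_D(x)$, and $Q\in\partial D$ is nearest to $x$. The balls $B(x,\delta)$ and $B(x'',r)$ are disjoint and touch at $Q$, so $x$ and $x'$ lie on one ray from $Q$. Therefore
\begin{equation}\label{eq:geom}
B(x',r)\subset D\subset\overline B(x'',r)^c,\qquad |x-x''|=r+\delta,\qquad |x-x'|=|r-\delta|.
\end{equation}

\subsection{Isotropic L\'evy processes}

Throughout the paper $X$ is a L\'evy process in $\Rd$ whose law is invariant under linear isometries. Its characteristic exponent is
$$
\psi(\xi)=\sigma^2|\xi|^2+\int_\Rd\big(1-\cos\langle\xi,z\rangle\big)\nu(dz),
$$
and we assume that $\psi\not\equiv0$. The function $h$ from \eqref{eq:h} is positive, and
\begin{equation}\label{eq:doubling}
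h(\lambda r)\le h(r)\le\lambda^2h(\lambda r),\qquad r>0,\quad\lambda\ge1.
\end{equation}
We write $\p^x$ and $\E^x$ for the process started at $x$, and omit $x$ if $x=0$. For open $D$ we let
$$
\tau_D=\inf\{t>0:X_t\notin D\},\qquad s_D(x)=\E^x\tau_D.
$$
The next lemma is Pruitt's estimate \cite{Pruitt}. We include the usual martingale proof.

\begin{lem}\label{lem:Pruitt}
For $r>0$ we have $1/(4h(r))\le s_{B_r}(0)\le10/h(r)$.
\end{lem}

\begin{proof}
Let $J$ be the time of the first jump of length at least $2r$, and let $Y$ be $X$ with all such jumps removed. Put $a=2d\sigma^2+\int_{B_{2r}}|z|^2\nu(dz)$ and $L=\nu(B_{2r}^c)$, so that $h(r)\le a/r^2+L\le4h(r)$. The processes $|Y_t|^2-at$ and ${\bf 1}_{J\le t}-L(t\wedge J)$ are martingales. Since $\tau:=\tau_{B_r}\le J$, optional stopping gives
$$
(a/r^2+L)\,\E(\tau\wedge t)=\E\left[|Y_{\tau\wedge t}|^2/r^2+{\bf 1}_{J\le\tau\wedge t}\right].
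$$
The variable in brackets is at most $10$, because $|Y_{\tau\wedge t}|\le3r$. It is at least $1$ if $\tau\le t$, because then $J=\tau$ or $Y_\tau=X_\tau\notin B_r$. We let $t\to\infty$.
\end{proof}

Let $q>0$ and let $\zeta$ be an exponential variable with mean $1/q$, independent of $X$. We define
$$
u_D(x)=\p^x(\tau_D>\zeta)=q\,\E^x(\tau_D\wedge\zeta),\qquad k(r)=u_{B_r}(0).
$$
Thus, for $x\in D$, $u_D(x)$ is the probability that $X_t\in D$ for all $t<\zeta$. It increases with $D$, so $k$ is non-decreasing. Also, $u_D(x)/q\to s_D(x)$ as $q\to0$.

The Markov property at $\zeta$ gives $s_D(x)=u_D(x)/q+\E^x[s_D(X_\zeta);\tau_D>\zeta]$. If $D$ is bounded, then $D\subset B(y,\diam D)$ for each $y\in D$, so Lemma~\ref{lem:Pruitt} yields
\begin{equation}\label{eq:su}
\frac{u_D(x)}{q}\le s_D(x)\le u_D(x)\left(\frac1q+\frac{10}{h(\diam D)}\right).
\end{equation}
Taking $D=B_r$ and $x=0$, and using Lemma~\ref{lem:Pruitt} and \eqref{eq:doubling}, we get
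\begin{equation}\label{eq:k}
k(r)\approx1\wedge\frac q{h(r)},\qquad r,q>0.
\end{equation}

\subsection{The renewal function}\label{sec:V}

This subsection serves only to restate our results in the notation of \cite{BGR}. Suppose that $\psi$ is unbounded. Then $h(0^+)=\infty$, and the first coordinate $X^1$ is symmetric and not compound Poisson. Let $V$ be the renewal function of the ascending ladder-height process of $X^1$, normalized so that the ladder time process has Laplace exponent $\sqrt\lambda$. The function $V$ is non-decreasing and subadditive. By \cite[Proposition 3.5]{GR}, there is an absolute constant $c>0$ such that the exit time of $X^1$ from an interval satisfies
\begin{equation}\label{eq:GR}
c\,V(r-|x|)V(2r)\le\E^x\tau_{(-r,r)}\le V(r-|x|)V(2r),\qquad -r<x<r.
\end{equation}
If $h_1$ is the function \eqref{eq:h} for $X^1$, then $h_1\le h\le d\,h_1$ by isotropy. So \eqref{eq:GR} at $x=0$ and Lemma~\ref{lem:Pruitt} for $X^1$ give
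\begin{equation}\label{eq:Vh}
V^2(r)\approx1/h(r),\qquad r>0,
\end{equation}
as observed in \cite{BGR}. In particular, $V(0)=0$.

\section{Random walks started on a sphere}\label{sec:walk}

In this section $q>0$ is arbitrary and $X_0=0$. For $\ve>0$ we let $T_0=0$ and
$$
T_{n+1}=\inf\{t>T_n:|X_t-X_{T_n}|\ge\ve\},\qquad S_n=X_{T_n},\qquad N=\max\{n:T_n<\zeta\}.
$$
We call $(S_0,\ldots,S_N)$ the \emph{$\ve$-walk}. By construction,
\begin{equation}\label{eq:cover}
\{S_0,\ldots,S_N\}\subset\{X_t:0\le t<\zeta\}\subset\bigcup_{n=0}^NB(S_n,\ve).
\end{equation}
The measure $\mu(dw)=\E[e^{-qT_1};S_1\in dw]$ is isotropic, is concentrated on $\{|w|\ge\ve\}$, and has mass $1-k(\ve)$. By the strong Markov property, the pairs $(T_{n+1}-T_n,S_{n+1}-S_n)$ are independent and identically distributed. Since $\p(N=n\mid X)=e^{-qT_n}-e^{-qT_{n+1}}$, we obtain
\begin{equation}\label{eq:law}
\p(N=n,\ S_1-S_0\in dw_1,\ldots,S_n-S_{n-1}\in dw_n)=k(\ve)\,\mu(dw_1)\cdots\mu(dw_n).
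\end{equation}
In words, at each stage and independently of the past, the walk either dies, with probability $k(\ve)$, or makes a step according to $\mu$. In particular, $\E(N+1)=1/k(\ve)$.

Let $r>0$ and let $A$ be either $\overline B_r$ or $\overline B_r^c$. By isotropy, the probability
$$
p(A)=\p(z+S_n\in A\ \text{ for all }1\le n\le N)
$$
is the same for all $z\in\partial B_r$. For $0\le j\le N$ we define
$$
\Gamma_j=\{y\in\partial B(S_j,r):\ S_n-y\in A\ \text{ for all }0\le n\le N,\ n\ne j\}.
$$
This is the part of the sphere about $S_j$ which lies inside, or respectively outside, all the other balls $\overline B(S_n,r)$. Here is the key identity.

\begin{lem}\label{lem:key}
We have
$$
p(A)^2=k(\ve)\;\E\sum_{j=0}^N\frac{\area(\Gamma_j)}{\area(\partial B_r)}.
$$
\end{lem}

\begin{proof}
Fix $z\in\partial B_r$. Let $a_0=1$, and let $a_n$ be the $\mu^{\otimes n}$-measure of the set of $(w_1,\ldots,w_n)$ such that $z+w_1+\cdots+w_i\in A$ for $i=1,\ldots,n$. By \eqref{eq:law}, $p(A)=k(\ve)\sum_na_n$. If $N=j+m$, then $S_j-z\in\Gamma_j$ means that
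$$
z+S_{j-i}-S_j\in A\quad(1\le i\le j)\qquad\text{and}\qquad z+S_{j+i}-S_j\in A\quad(1\le i\le m).
$$
The first condition concerns the first $j$ steps, taken in reverse order and with opposite signs. The second concerns the remaining $m$ steps. Since $\mu$ is symmetric, \eqref{eq:law} gives
$$
\p(N=j+m,\ S_j-z\in\Gamma_j)=k(\ve)\,a_ja_m.
$$
Summing over $j,m\ge0$ we get $\E\sum_{j=0}^N{\bf 1}_{\Gamma_j}(S_j-z)=p(A)^2/k(\ve)$. It remains to average over $z\in\partial B_r$.
\end{proof}

The next two lemmas transfer the identity to $X$, first in the ball and then in its complement.

\begin{lem}\label{lem:in}
If $x\in B_r$ and $\delta=r-|x|$, then
$$
u_{B_r}(x)^2\ge2^{1-d}\,k(\delta)\,k(r/4).
$$
\end{lem}

\begin{proof}
If $\delta\ge r/2$, then $u_{B_r}(x)\ge k(\delta)\ge k(r/4)$, which suffices. So let $\rho=|x|>r/2$, and consider the $\delta$-walk and $A=\overline B_\rho$. By \eqref{eq:cover}, $u_{B_r}(x)\ge p(A)$.

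The sets $\Gamma_j$ cover the boundary of $K=\bigcap_{n\le N}\overline B(S_n,\rho)$. With probability $k(\rho/2)\ge k(r/4)$ the process $X$ stays in $B_{\rho/2}$ before $\zeta$, and then $K\supset\overline B_{\rho/2}$. In this case the nearest-point projection onto $\overline B_{\rho/2}$, which is $1$-Lipschitz, maps $\partial K$ onto $\partial B_{\rho/2}$. Hence $\sum_j\area(\Gamma_j)\ge2^{1-d}\area(\partial B_\rho)$, and we apply Lemma~\ref{lem:key}.
\end{proof}

\begin{lem}\label{lem:out}
There is $C_1$ such that if $D=\overline B_r^c$, $x\in D$ and $\delta=|x|-r$, then
$$
u_D(x)^2\le C_1\frac{k(4\delta)}{k(r/2)}.
$$
\end{lem}

\begin{proof}
Let $\ve=4\delta$. We may assume that $k(\ve)\le k(r/2)/2$, since otherwise the claim holds with the constant $2$. We consider the $\ve$-walk and $A=D$.

We first estimate $p(D)$. If $y\in\Gamma_j$, $v$ lies on the segment $[S_j,y]$ and $n\ne j$, then
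$$
|v-S_n|\ge|y-S_n|-|y-v|>r-|y-v|=|v-S_j|.
$$
So the cones with vertices $S_j$ and bases $\Gamma_j$ are disjoint. Their volumes are $|B_r|\area(\Gamma_j)/\area(\partial B_r)$. By \eqref{eq:cover}, they are covered by the balls of radius $2r$ centered at the points of the $r$-walk. The expected number of these points is $1/k(r)$, so Lemma~\ref{lem:key} yields
\begin{equation}\label{eq:pout}
p(D)^2\le2^d\,k(\ve)/k(r).
\end{equation}

Next we show that the walk cannot visit the shell $F=\{y:r<|y|\le r+\delta\}$ many times before it enters $\overline B_r$. Let $b=\mu(\overline B_r^c)$. By \eqref{eq:law}, the probability that no step is longer than $r$ equals $k(\ve)/(k(\ve)+b)$. There is no such step if $X$ stays in $B_{r/2}$ before $\zeta$. Hence $k(\ve)+b\le k(\ve)/k(r/2)\le1/2$, that is,
$$
\mu(\{w:4\delta\le|w|\le r\})\ge1/2.
$$
If $y\in F$, $4\delta\le|w|\le r$ and $\langle y,w\rangle\le-\frac34|y||w|$, then
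$$
|y+w|^2\le|y|^2-\tfrac12|y||w|\le|y|^2-2\delta|y|\le(|y|-\delta)^2\le r^2.
$$
Thus, from each point of $F$ the walk steps into $\overline B_r$ with probability at least $\gamma/2$, where $\gamma=\gamma(d)>0$ is the normalized area of the cap $\{\theta\in\partial B_1:\theta_1\ge3/4\}$. Let
$$
E_j=\{N\ge j,\ \ x+S_0,\ldots,x+S_j\in D,\ \ x+S_j\in F\}.
$$
The events $E_j\cap\{N>j,\ x+S_{j+1}\in\overline B_r\}$ are disjoint, therefore
\begin{equation}\label{eq:visits}
\sum_{j\ge0}\p(E_j)\le2/\gamma.
\end{equation}

Finally, suppose that $x+X_t\in D$ for all $t<\zeta$. Let $j\le N$ be the last index at which $|x+S_j|$ is minimal. Then $E_j$ occurs. Moreover, with $y=x+S_j$ and $z=ry/|y|$, for $j<n\le N$ we have
$$
|z+S_n-S_j|\ge|x+S_n|-|y-z|>|y|-(|y|-r)=r.
$$
For each fixed $j$, given the walk up to time $j$, these inequalities hold with probability $p(D)$. Hence $u_D(x)\le p(D)\sum_j\p(E_j)$. By \eqref{eq:pout} and \eqref{eq:visits}, the claim follows with $C_1=2^{d+2}/\gamma^2$.
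\end{proof}

\section{Estimates of the expected exit time}\label{sec:exit}

We keep assuming only that $X$ is isotropic and $\psi\not\equiv0$. The two bounds of Section~\ref{sec:walk} match as soon as $q\ge h(r)$.

\begin{prop}\label{prop:u}
There is $C_2\ge1$ such that if $D$ is $C^{1,1}$ at scale $r$ and $q\ge h(r)$, then
$$
C_2^{-1}\left(1\wedge\sqrt{\frac q{h(\delta_D(x))}}\right)\le u_D(x)\le C_2\left(1\wedge\sqrt{\frac q{h(\delta_D(x))}}\right),\qquad x\in D.
$$
\end{prop}

\begin{proof}
Let $\delta=\delta_D(x)$. By \eqref{eq:k} and \eqref{eq:doubling}, $k(r/4)\approx k(r/2)\approx1$ and $k(4\delta)\approx k(\delta)\approx1\wedge(q/h(\delta))$. In view of \eqref{eq:geom}, the upper bound follows from Lemma~\ref{lem:out} for $\overline B(x'',r)^c$. If $\delta\le r$, then the lower bound follows from Lemma~\ref{lem:in} for $B(x',r)$. If $\delta>r$, then $u_D(x)\ge k(r)\approx1$.
\end{proof}

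We can now prove \eqref{eq:main}.

\begin{thm}\label{thm:ball}
With $C_3=2^{(1-d)/2}/16$ and $C_4=41C_2$, for $r>0$ and $x\in B_r$ we have
$$
\frac{C_3}{\sqrt{h(r)h(r-|x|)}}\le\E^x\tau_{B_r}\le\frac{C_4}{\sqrt{h(r)h(r-|x|)}}.
$$
\end{thm}

\begin{proof}
We divide the inequality of Lemma~\ref{lem:in} by $q^2$ and let $q\to0$. This gives
\begin{equation}\label{eq:square}
\left(\E^x\tau_{B_r}\right)^2\ge2^{1-d}\;\E^0\tau_{B_{r-|x|}}\;\E^0\tau_{B_{r/4}}.
\end{equation}
The lower bound follows from Lemma~\ref{lem:Pruitt} and $h(r/4)\le16h(r)$. For the upper bound we take $q=h(r)$. By \eqref{eq:su} and \eqref{eq:doubling}, $s_{B_r}(x)\le41u_{B_r}(x)/h(r)$, and we use Proposition~\ref{prop:u}.
\end{proof}

\begin{thm}\label{thm:C11}
If $D$ is bounded and $C^{1,1}$ at scale $r$, then for $x\in D$,
$$
\frac{C_3}{\sqrt{h(r)h(\delta_D(x))}}\le\E^x\tau_D\le\frac{h(r)}{h(\diam D)}\,\frac{C_4}{\sqrt{h(r)h(\delta_D(x))}}.
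$$
\end{thm}

\begin{proof}
Let $\delta=\delta_D(x)$. If $\delta\le r$, then the lower bound follows from \eqref{eq:geom} and Theorem~\ref{thm:ball}. If $\delta>r$, then $s_D(x)\ge s_{B_\delta}(0)\ge1/(4h(\delta))$ and $h(\delta)\le h(r)$. For the upper bound we again take $q=h(r)$, so that $q\ge h(\diam D)$. By \eqref{eq:su}, $s_D(x)\le11u_D(x)/h(\diam D)$, and we use Proposition~\ref{prop:u}.
\end{proof}

Here are the same results in terms of the renewal function.

\begin{cor}\label{cor:V}
There are $C_5$ and $C_6$ such that if $\psi$ is unbounded, $r>0$ and $x\in\Rd$, then
$$
C_5V(\delta_{B_r}(x))V(r)\le\E^x\tau_{B_r}\le2V(\delta_{B_r}(x))V(r),
$$
and for every bounded $D$ which is $C^{1,1}$ at scale $r$,
$$
C_5V(\delta_D(x))V(r)\le\E^x\tau_D\le C_6\frac{V^2(\diam D)}{V^2(r)}\,V(\delta_D(x))V(r).
$$
\end{cor}

\begin{proof}
For $x$ inside the set, all the bounds but the one with the constant $2$ follow from Theorems~\ref{thm:ball} and~\ref{thm:C11} and \eqref{eq:Vh}. The remaining bound is obtained as in \cite{BGR}: we rotate $x$ onto the first axis, enclose $B_r$ in the slab $\{|y_1|<r\}$, and use \eqref{eq:GR} and $V(2r)\le2V(r)$.

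For $x$ outside the set, all the terms vanish. This is clear if $x\notin\overline D$. If $x\in\partial D$, then we apply Lemma~\ref{lem:out} to $\overline B(x'',r-\delta)^c\supset D$, where $B(x'',r)$ is the outer ball at $x$ and $0<\delta<r/2$. We get $u_D(x)^2\le C_1k(4\delta)/k(r/4)$, which tends to $0$ with $\delta$, by \eqref{eq:k} and $h(0^+)=\infty$. So $\tau_D=0$ $\p^x$-a.s.
\end{proof}

\begin{remark}
We have $H_r\ge1$. Also, $\mathcal J(r)\le h(r)V^2(r)$, which is bounded by a constant depending only on $d$, by \eqref{eq:Vh}. Hence Corollary~\ref{cor:V} implies \eqref{eq:BGR1} and \eqref{eq:BGR2}.
\end{remark}

\section{Estimates of survival probability}\label{sec:surv}

In this section $D$ may be unbounded. We pass from the exponential time in Proposition~\ref{prop:u} to a fixed time by using monotonicity.

\begin{thm}\label{thm:surv}
There is $C_7<1$ such that if $D$ is $C^{1,1}$ at scale $r$, then
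$$
\p^x(\tau_D>t)\approx1\wedge\frac1{\sqrt{t\,h(\delta_D(x))}},\qquad x\in D,\quad0<t\le C_7/h(r).
$$
The upper bound holds for all $t>0$ if $t$ on the right is replaced by $t\wedge(1/h(r))$.
\end{thm}

\begin{proof}
Let $P(t)=\p^x(\tau_D>t)$ and $f(t)=1\wedge(t\,h(\delta_D(x)))^{-1/2}$. For $t\le1/h(r)$ we take $q=1/t$. Then $P(t)\,\p(\zeta\le t)\le u_D(x)\le C_2f(t)$, hence $P(t)\le2C_2f(t)$. Since $P$ is non-increasing, this proves both upper bounds.

Let $0<\eta<1$, $t\le\eta/h(r)$ and $q=\eta/t$. Since $\sqrt sf(s)$ is non-decreasing in $s$, we have $f(t/\eta)\ge\sqrt\eta f(t)$ and $\int_0^tf(s)ds\le2tf(t)$. By Proposition~\ref{prop:u} and the upper bound,
$$
\frac{\sqrt\eta}{C_2}f(t)\le u_D(x)=q\int_0^\infty e^{-qs}P(s)ds\le q\int_0^tP(s)ds+P(t)\le4C_2\eta f(t)+P(t).
$$
For $\eta=C_7:=(8C_2^2)^{-2}$ we obtain $P(t)\ge\sqrt\eta f(t)/(2C_2)$.
\end{proof}

\begin{remark}
If $\psi$ is unbounded, then by \eqref{eq:Vh} the estimate reads $\p^x(\tau_D>t)\approx1\wedge(V(\delta_D(x))/\sqrt t)$ for $t\le c(d)V^2(r)$. This is the estimate for $C^{1,1}$ sets which \cite[Section 6]{BGR} gives for pure-jump unimodal processes under global weak scaling. We do not treat the large-time lower bound outside the ball, \cite[Theorem 6.3(ii)]{BGR}, which depends on transience.
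\end{remark}

\section{Discussion of assumptions and examples}\label{sec:disc}

The path reversal in Lemma~\ref{lem:key} uses only the symmetry of $X$. Without isotropy it gives the mean of $p(A)^2$ over the starting points on the sphere. Isotropy turns this mean into a pointwise value, and it provides the constant $\gamma$ in Lemma~\ref{lem:out}. The L\'evy measure enters only through Lemma~\ref{lem:Pruitt}, which is why it needs no regularity. On the other hand, the method does not produce the explicit super- and subharmonic functions of \cite[Section 3]{BGR}.

\begin{exmp}
Let $\sigma=0$ and let $\nu$ be the sum of the uniform probability measures on the spheres $\partial B_{2^{-n}}$, $n\ge1$. This L\'evy measure is singular, so $X$ is not unimodal. We have $h(r)\approx\log(2/r)$ for $0<r\le1$, and Theorem~\ref{thm:ball} gives
$$
\E^x\tau_{B_1}\approx\left(\log\frac2{1-|x|}\right)^{-1/2},\qquad |x|<1.
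$$
\end{exmp}

\begin{exmp}
If $\sigma>0$, then $V^2(\rho)\approx\rho^2/\sigma^2$ for small $\rho$, while $\rho^2\nu(B_\rho^c)\to0$ as $\rho\to0$. Hence $\mathcal J\equiv0$, and the upper bound in \eqref{eq:BGR2} is infinite. Theorem~\ref{thm:C11} applies and shows that $\E^x\tau_D$ decays linearly at the boundary of every bounded $C^{1,1}$ set, whatever the isotropic jump part of $X$.
\end{exmp}

\end{document}
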